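\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\k}{\mathfrak{k}}
\renewcommand{\a}{\mathsf{a}}
\newcommand{\vz}{\mathsf{v}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\id}{\on{id}}
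\newcommand{\pt}{\on{pt}}
\newcommand{\da}{\dashrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title[A converse to the Lifting Theorem]{A converse to the Lifting Theorem for moment map targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lifting Theorem of Meinrenken and Tawfik gives a sufficient condition for two moment map targets, such as $D$ and $D/G$, to have equivalent categories of quasi-Poisson spaces. We give a necessary and sufficient condition, and determine all the equivalences. Each of them is a rescaling, followed by a lift and a quotient along an essentially unique Morita equivalence. The result holds for all equivariant moment map targets, and for abstract equivalences of categories, with no assumption of continuity or of compatibility with the underlying manifolds.
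\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}
Let $\g$ be a Lagrangian Lie subalgebra of a metrized Lie algebra $\dd$, and let $G$ be a Lie group integrating $\g$ and acting compatibly on $\dd$. A \emph{moment map target} for this Manin pair is a $G$-manifold $\Q$ whose $\g$-action is extended to a transitive $\dd$-action with Lagrangian stabilizers. The quasi-Poisson $G$-spaces with $\Q$-valued moment maps form a category $\Ham(\Q)$, the category of \emph{Hamiltonian spaces}. The target $\Q=D/G$ gives the theory of Alekseev and Kosmann-Schwarzbach \cite{AK}. Other choices give ordinary moment maps, Lu's $G^*$-valued moment maps \cite{Lu}, and group-valued moment maps \cite{AKM,AMM}.

Different targets may have the same theory. Suppose $K\subset G$ is a closed normal subgroup acting freely and properly on $\Q$, and that $\k^\perp$ is a Lie subalgebra of $\dd$. Meinrenken and Tawfik showed that $\Q/K$ is a target for the Manin pair $(\k^\perp/\k,\g/\k)$. Their \emph{Lifting Theorem} \cite[Theorem 5.5]{MT} states that $M\mapsto M/K$ identifies $\Ham(\Q)$ with $\Ham(\Q/K)$. Its main case is the passage from $D$-valued to $D/G$-valued moment maps.

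In this article we determine \emph{all} equivalences $\Ham(\Q_1)\to\Ham(\Q_2)$, for any two targets. Two constructions are known. The first is to multiply the metric on $\dd$ by a non-zero constant $\lambda$, which divides all bivector fields by $\lambda$. The second uses a Morita equivalence $P$ between the quasi-symplectic groupoids $G_i\ltimes\Q_i$. A space $M_1$ over $\Q_1$ is lifted to a space $\wh M$ over $P$, whose quotient is a space $M_2$ over $\Q_2$:
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
M_1\arrow[d] & \wh M\arrow[l,"/G_2"']\arrow[r,"/G_1"]\arrow[d] & M_2\arrow[d]\\
\Q_1 & P\arrow[l,"/G_2"]\arrow[r,"/G_1"'] & \Q_2.
\end{tikzcd}
\end{equation}
The Lifting Theorem is an instance of this construction. That the construction gives an equivalence was proved by Xu \cite[Theorem 4.19]{Xu} for quasi-symplectic spaces. For general Hamiltonian spaces it is, in substance, a case of Mayrand's Morita transfer of shifted coisotropic structures \cite{May}. See also \cite{BCLX,Ye} for the transfer of quasi-Poisson structures on groupoids. We combine the two constructions into \emph{weighted Morita equivalences}, the weight being the factor $\lambda$.

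Our main result, Theorem \ref{th:main}, is that there are no other equivalences:
\begin{quote}\itshape
Every equivalence of categories $\Ham(\Q_1)\to\Ham(\Q_2)$ is induced by a weighted Morita equivalence, which is unique up to a unique compatible isomorphism.
\end{quote}
In particular, the abstract category $\Ham(\Q)$ is a complete invariant of $\Q$ up to Morita equivalence and scale. The groups need not be compact or connected, the actions need not be proper, and the $\dd$-actions need not be complete.

The closest earlier work that we know of is due to Bursztyn and Weinstein \cite{BW1,BW2}. They observed that rescaling a Poisson structure preserves its category of symplectic realizations, but can change its Morita class. To obtain a converse to Xu's theorem they proposed to enrich the category, taking reduced symplectic spaces as its morphism spaces. Theorem \ref{th:main} needs no enrichment, and shows that the scale is the only information lost. Both the weight and the presence of spaces that are not quasi-symplectic are necessary, see Section \ref{subsec:sharp}.

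The difficulty is that the category has few limits, and that its monomorphisms need not be injective. Nothing says in advance that an equivalence respects points, open sets or group actions. We recover the invariant functions from the endomorphisms of $M\times\R$. We then recover the invariant open sets from families of spaces that jump at a given value of the parameter. The main step is to recognize the spaces on which the action is free and proper, and $P$ is assembled from these. This step uses the Manin pair in an essential way, and we make no claim for arbitrary quasi-symplectic groupoids.

Section \ref{sec:background} sets up the category, and Section \ref{sec:cofree} constructs functorial embeddings and coverings of its objects. Section \ref{sec:morita} introduces weighted Morita equivalences and states the main theorem, which is proved in Sections \ref{sec:invariants} and \ref{sec:reconstruction}. Section \ref{sec:examples} gives applications. The appendix contains two local arguments from Poisson geometry.

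\section{Hamiltonian spaces for moment map targets}\label{sec:background}
Manifolds are Hausdorff and second countable, and all components of a manifold have the same dimension. Our conventions for Courant algebroids are those of \cite[Appendix A]{MT}. Thus $\T_\eta M=TM\oplus T^*M$ is the standard Courant algebroid twisted by a closed 3-form $\eta$. A \emph{Courant morphism} $R\colon\AA_1\da\AA_2$ with base map $\Phi$ is a Dirac structure in $\AA_2\times\ol{\AA}_1$ supported on the graph of $\Phi$. We write it as a relation $x_1\sim x_2$. Denoting anchors by $\a$, it always contains the pairs $\a^*\Phi^*\nu\sim\a^*\nu$. It is a \emph{Dirac morphism} $(\AA_1,E_1)\da(\AA_2,E_2)$ if, at each point of the graph, every element of $E_2$ is related to a unique element of $E_1$. In this case, elements of $E_1$ are related only to elements of $E_2$. Compositions of Dirac morphisms are Dirac morphisms \cite{BIS}.

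\subsection{The category}
Fix a Manin pair $(\dd,\g)$. Let $G$ be a Lie group with Lie algebra $\g$, acting on $\dd$ by metric-preserving automorphisms; this action is to extend the adjoint action on $\g$ and to integrate the adjoint action of $\g$ on $\dd$. A \emph{target} is a $G$-equivariant moment map target in the sense of \cite{MT}. That is, it is a non-empty $G$-manifold $\Q$ with a transitive $\dd$-action extending the $\g$-action, such that the stabilizers are Lagrangian and the action map $\a\colon\Q\times\dd\to T\Q$ is $G$-equivariant. It carries the exact Courant algebroid $\AA_\Q=\Q\times\dd$, with the Dirac structure $E_\Q=\Q\times\g$.

\begin{definition}
A \emph{quasi-Poisson space} is a $G$-manifold $M$ with an equivariant Dirac morphism $R\colon(\T M,TM)\da(\dd,\g)$ such that $\xi_M\sim\xi$ for $\xi\in\g$. A smooth equivariant map $k\colon M\to M'$ is \emph{quasi-Poisson} if
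\[ v+k^*\mu\sim\zeta\quad\Longrightarrow\quad k_*v+\mu\sim\zeta. \]
A \emph{Hamiltonian space} is defined in the same way, with $(\AA_\Q,E_\Q)$ in place of $(\dd,\g)$. The base map $\Phi\colon M\to\Q$ of $R$ is its \emph{moment map}. The category $\Ham(\Q)$ consists of the Hamiltonian spaces, including the empty one. Its \emph{morphisms} are the quasi-Poisson maps intertwining the moment maps.
\end{definition}

This is the equivariant version of the category introduced in \cite[Section 3.1]{BIS}. A Hamiltonian space is in particular a quasi-Poisson space, with the same relation. Choose a Lagrangian complement $\m$ to $\g$. Then $R$ is spanned by the pairs
\[ \xi_M\sim\xi,\qquad \pi^\sharp\mu+\mu\sim\zeta_\mu\qquad(\xi\in\g,\ \mu\in T^*M), \]
where $\pi$ is a bivector field and $\zeta_\mu\in\m$ is given by $\la\zeta_\mu,\xi\ra=\mu(\xi_M)$. An equivariant map is quasi-Poisson if and only if it relates the bivector fields. Hence the property of being a morphism can be tested after precomposing with a jointly surjective family of morphisms, or after composing with a morphism that is an injective immersion.

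Hamiltonian structures pull back under equivariant local diffeomorphisms. The product of a Hamiltonian space with a Poisson manifold, carrying the trivial action, is again Hamiltonian. In such products $\R$ has the zero Poisson structure, and $\C^n$ has its standard symplectic structure.

\subsection{Leaves and invariant functions}
The vector fields $\xi_M$ and $\pi^\sharp\mu$ span the quasi-symplectic foliation of $M$. By a \emph{leaf} we mean the $G$-saturation of a leaf of this foliation. If the foliation spans $TM$, then $M$ is \emph{quasi-symplectic}. An invariant submanifold to which the foliation is tangent inherits a Hamiltonian structure, for which the inclusion is a morphism. In particular, leaves are quasi-symplectic Hamiltonian spaces.

For $f\in C^\infty(M)^G$, the vector field $\vz_f=\pi^\sharp\d f$ is characterized by $\vz_f+\d f\sim0$. It is invariant, and tangent to the fibers of $\Phi$. Since $R$ is involutive, the local flow of $\vz_f$ preserves $R$. Thus the flow consists of morphisms, defined on invariant open subsets.

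\begin{lemma}\label{lem:basic}
Let $k\colon Z\to M$ be a morphism.
\begin{enumerate}[label=(\alph*)]
\item The image of $k$ meets every leaf in an open subset of that leaf. If the image is closed, it is a union of leaves. If $M$ is quasi-symplectic, $k$ is a submersion.
\item If $k$ is a monomorphism and $f\in C^\infty(M)^G$ satisfies $\vz_f=0$, then $k^*f$ is constant on the leaves of $Z$.
\item If the stabilizer algebra $\g_m$ is zero, then $\Phi$ is a submersion at $m\in M$. The converse holds if $M$ is quasi-symplectic.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The vector fields $\xi_M,\ \pi^\sharp\mu$ are $k$-related to $\xi_Z,\ \pi^\sharp k^*\mu$, so their local flows lift.

(b) Since $\vz_{k^*f}$ is $k$-related to $0$, its local flow preserves $k$. As $k$ is a monomorphism, the flow is trivial. Hence $\d(k^*f)\sim0$. By isotropy of the relation, $\d(k^*f)$ vanishes along the leaves.

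(c) If $\Phi^*\nu=0$ at $m$, then $0\sim\a^*\nu$. Hence $\a^*\nu\in\g_m$, and $\g_m=0$ forces $\nu=0$. Conversely, suppose $M$ is quasi-symplectic and $\Phi$ is a submersion at $m$. The range of $R$ at $m$ contains $\a^*(T^*\Q)=\ker\a$ and maps onto $T\Q$, so it equals $\dd$. Since $0\sim\xi$ for $\xi\in\g_m$, this range is orthogonal to $\g_m$.
\end{proof}

\subsection{Splittings}\label{subsec:splittings}
Choose a splitting $\alpha\in\Omega^1(\Q,\dd)$ as in \cite[Section 3.1]{MT}. It identifies $\AA_\Q$ with $\T_\eta\Q$ by $\zeta\mapsto\zeta_\Q+\la\alpha,\zeta\ra$. The $G$-action becomes
\begin{equation}\label{eq:action}
g\cdot(v+\nu)=g_*\big(v+\nu-\iota_v\beta(g)\big)
\end{equation}
for certain 2-forms $\beta(g)$. Given an equivariant map $\Phi\colon M\to\Q$, we pull back $\alpha,\beta,\eta$ without changing the notation. Then \eqref{eq:action} defines an action on $\T_\eta M$, and we put $\varrho(\xi)=\xi_M+\la\alpha,\xi\ra$.

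We use the following description of $\Ham(\Q)$, see \cite{BC} and \cite[Section 3.2]{BIS}. The rule
\[ v+\mu\ \sim\ \Phi_*v+\nu\quad\Longleftrightarrow\quad v+\Phi^*\nu-\mu\in L \]
identifies the Hamiltonian structures with moment map $\Phi$ with the $G$-invariant Dirac structures $L\subset\T_\eta M$ such that
\begin{equation}\label{eq:L}
\varrho(\g)\subset\Gamma(L),\qquad L\cap\ker T\Phi=0.
\end{equation}
Morphisms are the equivariant maps over $\Q$ that are \emph{forward Dirac}: $v+k^*\mu\in L$ implies $k_*v+\mu\in L'$. The space is quasi-symplectic if and only if $L=\{v-\iota_v\omega_M\}$ for a 2-form $\omega_M$. In this case
\begin{equation}\label{eq:qs}
\d\omega_M=-\eta,\qquad \iota_{\xi_M}\omega_M=-\la\alpha,\xi\ra,\qquad g^*\omega_M-\omega_M=\beta(g).
\end{equation}
Furthermore $\ker\omega_M\cap\ker T\Phi=0$, and $\iota_{\vz_f}\omega_M=\d f$ for invariant functions $f$.

\subsection{Principal spaces}
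A space is \emph{principal} if the action on it is free and proper. Any space with an equivariant map to a principal space is principal. The next two results are proved in Appendix \ref{app}. For quasi-symplectic $M$, the first is a version of Weinstein's stable uniqueness of symplectic realizations \cite{W83}.

\begin{proposition}[Local models]\label{prop:local}
Let $M$ be a principal Hamiltonian space and $S$ a quasi-symplectic one. Let $m\in M$ and $s\in S$ have the same image in $\Q$. Suppose that $\g_s=0$, and that $\dim S$ is at most the dimension of the leaf through $m$. Then some invariant open neighborhood of $m$ admits a morphism to $S$ taking $m$ to $s$.
\end{proposition}

\begin{proposition}\label{prop:X}
There is a non-empty principal $G$-manifold $X$ with an equivariant Dirac morphism $(\T X,TX)\da(\dd\oplus\ol\dd,\dd_\Delta)$ such that $\xi_X\sim(\xi,\xi)$ for $\xi\in\g$.
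\end{proposition}

\section{Cofree spaces}\label{sec:cofree}
A Hamiltonian space with stabilizers of positive dimension has no morphism to a principal space, and may receive none from a non-empty one. In this section we connect it to principal spaces in two steps. The products we use are variants of the fusion product, cf.~\cite{AKM,LM,Sev}.

\subsection{Products}
Fix $X$ as in Proposition \ref{prop:X}, and a point $x_0\in X$. All products below carry the diagonal action.

\begin{lemma}\label{lem:products}
Let $N$ be a quasi-Poisson space.
\begin{enumerate}[label=(\alph*)]
\item $N\times\Q$ is a Hamiltonian space, with the second projection as moment map. For every Hamiltonian space $M$, the rule $k\mapsto(k,\Phi)$ is a bijection from quasi-Poisson maps $M\to N$ to morphisms $M\to N\times\Q$.
\item $N\times X$ is a quasi-Poisson space, depending functorially on $N$, and the projection $N\times X\to N$ is quasi-Poisson.
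\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider the relation $\dd\times\T\Q\da\AA_\Q$ given by
\[ (\zeta,\ \zeta_\Q+\nu)\ \sim\ \zeta+\a^*\nu,\qquad\zeta\in\dd,\ \nu\in T^*\Q. \]
It is isotropic, of half rank, and tangent to the diagonal of $\Q\times\Q$. It is spanned by the conormal directions of the diagonal together with the sections $(\zeta,\zeta,\zeta_\Q)$, which are closed under the bracket. Hence it is a Courant morphism. It is visibly an equivariant Dirac morphism for $\g\times T\Q$ and $E_\Q$. Composing with the relation of $N$ gives the structure on $N\times\Q$.

Putting $\nu=0$, we see that the projection to $N$ is quasi-Poisson. Conversely, let $k\colon M\to N$ be quasi-Poisson, and suppose $v+k^*\mu+\Phi^*\nu\sim\zeta'$ on $M$. Since $\Phi^*\nu\sim\a^*\nu$, we have $v+k^*\mu\sim\zeta$ for $\zeta=\zeta'-\a^*\nu$. Therefore $k_*v+\mu\sim\zeta$ and $\Phi_*v=\zeta_\Q$. This says that $(k_*v+\mu,\Phi_*v+\nu)\sim\zeta'$, so $(k,\Phi)$ is a morphism.

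(b) Read the relation of $X$ as a Courant morphism $\dd\times\T X\da\dd$, where $(\zeta,x)\sim\zeta'$ if $x\sim(\zeta',\zeta)$. A tangent vector of $X$ is related to $(\zeta',\zeta)$ only if $\zeta=\zeta'$, and exactly one tangent vector at each point is related to a given $(\zeta,\zeta)$. Hence we have a Dirac morphism $(\dd\times\T X,\g\times TX)\da(\dd,\g)$. Compose it with the relation of $N$. Functoriality is immediate, and the same observation about tangent vectors shows that the projection is quasi-Poisson.
\end{proof}

We call the spaces $N\times\Q$ \emph{cofree}. Taking $N=\pt$, we see that $\Q$ is the terminal object. Taking $N=\R$ gives
\begin{equation}\label{eq:functions}
\on{Hom}(M,\Q\times\R)=C^\infty(M)^G.
\end{equation}
For every Hamiltonian space $M$ we obtain a diagram of morphisms, natural in $M$,
\begin{equation}\label{eq:zigzag}
M\xrightarrow{\ \gamma\ }M\times\Q\xleftarrow{\ p_M\ }M\times X\times\Q\longrightarrow B:=X\times\Q.
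\end{equation}
Here $\gamma=(\id,\Phi)$, and the other maps are projections. The last two spaces are principal, and all four are principal if $M$ is. A point $m\in M$ with $\Phi(m)=q$ determines compatible points
\begin{equation}\label{eq:points}
m,\qquad(m,q),\qquad(m,x_0,q),\qquad(x_0,q).
\end{equation}
The morphism $\gamma$ is the equalizer of the two morphisms
\begin{equation}\label{eq:equalizer}
M\times\Q\rightrightarrows(M\times\Q)\times\Q,\qquad(m,q)\mapsto(m,q,q),\quad(m,\Phi(m),q),
\end{equation}
since it is an embedding onto the set where they agree.

\subsection{Limits and colimits}
\begin{proposition}\label{prop:dense}
In the category $\Ham(\Q)$:
\begin{enumerate}[label=(\alph*)]
\item every cofree space $C$ is the colimit of the diagram of all principal spaces with a morphism to $C$;
\item every space $M$ is the limit of the diagram of all cofree spaces with a morphism from $M$.
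\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $C=N\times\Q$. Suppose we are given compatible morphisms $c_k\colon M\to Z$, indexed by the morphisms $k\colon M\to C$ with $M$ principal. Let $p\colon N\times X\times\Q\to C$ be the projection, and define $c(n,q)=c_p(n,x_0,q)$. For $k=(k_0,\Phi)$ we have
\[ k=(k_0\times\id)\circ\gamma,\qquad(k_0\times\id)\circ p_M=p\circ(k_0\times\id\times\id). \]
Following the points \eqref{eq:points}, compatibility gives
\[ c_k(m)=c_{k_0\times\id}(m,q)=c_p(k_0(m),x_0,q)=c(k(m)). \]
In particular $c\circ p=c_p$. Since $p$ is surjective, $c$ is a morphism, and it is the only one with this property.

(b) Suppose we are given compatible morphisms $c_k\colon Z\to C$, indexed by the morphisms $k\colon M\to C$ with $C$ cofree. Then $c_\gamma$ equalizes the pair \eqref{eq:equalizer}, so $c_\gamma=\gamma\circ c$ for a unique $c$. For $k=(k_0,\Phi)$ it follows that $c_k=(k_0\times\id)\circ c_\gamma=k\circ c$.
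\end{proof}

\section{Lifts and quotients along Morita equivalences}\label{sec:morita}
From now on, $\Q_i$ for $i=1,2$ is a target for a $G_i$-equivariant Manin pair $(\dd_i,\g_i)$. We choose splittings, with associated forms $\alpha_i,\beta_i,\eta_i$.

\subsection{Weighted Morita equivalences}
\begin{definition}\label{def:morita}
A \emph{weighted Morita equivalence} from $\Q_1$ to $\Q_2$ consists of a $G_1\times G_2$-manifold $P$, an equivariant map $(\Psi_1,\Psi_2)\colon P\to\Q_1\times\Q_2$, an invariant locally constant function $\lambda\colon P\to\R^\times$ called the \emph{weight}, and a 2-form $\omega$. We require that $\Psi_1$ is a principal $G_2$-bundle, that $\Psi_2$ is a principal $G_1$-bundle, and that
\begin{equation}\label{eq:morita}
\begin{aligned}
\d\omega&=\lambda\eta_1-\eta_2,\\
\iota_{(\xi_1,\xi_2)_P}\,\omega&=\lambda\la\alpha_1,\xi_1\ra-\la\alpha_2,\xi_2\ra,\\
(g_1,g_2)^*\omega-\omega&=\beta_2(g_2)-\lambda\beta_1(g_1).
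\end{aligned}
\end{equation}
An \emph{isomorphism} is an equivariant diffeomorphism preserving $\Psi_1,\Psi_2,\lambda,\omega$.
\end{definition}

\begin{remark}
The condition $\ker\omega\cap\ker T\Psi_1\cap\ker T\Psi_2=0$ is automatic. Indeed, a vector in this intersection is generated by an element $\xi_2\in\g_2$ whose image in $\T_{\eta_2}\Q_2$ vanishes. Hence, for $\lambda=1$, we recover Xu's Morita equivalences \cite{Xu} between the quasi-symplectic groupoids $G_i\ltimes\Q_i$ of \cite[Theorem 4.2]{MT}. If $\Q_1/G_1$ is connected then $\lambda$ is constant, and $P$ becomes a Morita equivalence of weight $1$ once the metric on $\dd_1$ is multiplied by $\lambda$.
\end{remark}

For a $G_1$-manifold $M_1$ with an equivariant map to $\Q_1$, put
\[ \wh M=P\times_{\Q_1}M_1,\qquad M_2=P\diamond M_1=\wh M/G_1. \]
Then $\wh M=P\times_{\Q_2}M_2$ and $M_1=\wh M/G_2$, as in \eqref{eq:diagram}. This is an equivalence between equivariant manifolds over $\Q_1$ and over $\Q_2$. Let $p_i\colon\wh M\to M_i$ be the quotient maps, and define
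\[ \tau\colon\T_{\eta_1}\wh M\to\T_{\eta_2}\wh M,\qquad v+\mu\mapsto v+\lambda\mu-\iota_v\omega. \]
For a Dirac structure $L_i$ on $M_i$, let $p_i^!L_i=\{v+p_i^*\mu\mid p_{i*}v+\mu\in L_i\}$.

As explained in the introduction, the next result is essentially known \cite{May,Xu}. We include a proof, since we will need the formulas.

\begin{theorem}[Lifts and quotients]\label{th:direct}
The condition $\tau(p_1^!L_1)=p_2^!L_2$ defines a bijection between Hamiltonian structures on $M_1$ and on $M_2$. It gives an equivalence of categories
\[ P\diamond-\colon\Ham(\Q_1)\to\Ham(\Q_2). \]
The space $M_2$ is quasi-symplectic if and only if $M_1$ is, and in that case
\begin{equation}\label{eq:forms}
p_2^*\omega_{M_2}=\lambda\,p_1^*\omega_{M_1}+\omega.
\end{equation}
\end{theorem}
\begin{proof}
Let $G_1\times G_2$ act on $\T_{\eta_i}\wh M$ by \eqref{eq:action}, using $\beta_i(g_i)$. For $\xi=(\xi_1,\xi_2)$ put $\varrho_i(\xi)=\xi_{\wh M}+\la\alpha_i,\xi_i\ra$. The sections $\varrho_1(0,\xi_2)$ span $\ker Tp_1$, and the sections $\varrho_2(\xi_1,0)$ span $\ker Tp_2$. Hence $p_i^!$ is a bijection from the invariant Dirac structures on $M_i$ containing $\varrho(\g_i)$ to the invariant Dirac structures in $\T_{\eta_i}\wh M$ containing $\varrho_i(\g_1\oplus\g_2)$.

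The map $\tau$ multiplies the metric by $\lambda$. The three equations \eqref{eq:morita} show, in turn, that it preserves brackets, that it takes $\varrho_1(\xi)$ to $\varrho_2(\xi)$, and that it is equivariant. We thus obtain a bijection $L_1\leftrightarrow L_2$.

Suppose $L_1$ satisfies the second condition in \eqref{eq:L}, and let $w\in L_2\cap\ker T\Phi_2$. Lift it to the vector $\wh w=(0,w)$ on $P\times_{\Q_2}M_2$. Then $\wh w\in p_2^!L_2$ and $\tau(\wh w)=\wh w$. Therefore $p_{1*}\wh w\in L_1\cap\ker T\Phi_1=0$. Since $\wh w$ projects to zero in both $P$ and $M_1$, it vanishes. The converse is symmetric.

An equivariant map $M_i\to M_i'$ over $\Q_i$ is forward Dirac if and only if its lift $\wh M\to\wh M'$ is forward Dirac for the pulled back structures, because the lift is locally the product with an identity map. Also, $\tau$ commutes with forward images under maps over $P$. Hence morphisms correspond. The last assertion is immediate from the formula for $\tau$.
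\end{proof}

\begin{example}[The Lifting Theorem]
For $\Q_1=\Q$ and $\Q_2=\Q/K$ as in the introduction, the quotient $P$ of the groupoid $G\ltimes\Q$ by one copy of $K$ is a Morita equivalence of weight $1$ \cite[Example 5.6]{MT}. Here $P\diamond M=M/K$.
\end{example}

\subsection{The converse}
\begin{theorem}[Classification of equivalences]\label{th:main}
Let $\Q_1,\Q_2$ be any two targets.
\begin{enumerate}[label=(\alph*)]
\item Every equivalence of categories $F\colon\Ham(\Q_1)\to\Ham(\Q_2)$ is naturally isomorphic to $P\diamond-$ for some weighted Morita equivalence $P$.
\item Every natural isomorphism from $P\diamond-$ to $P'\diamond-$ is induced by a unique isomorphism $P\to P'$.
\end{enumerate}
In particular, $\Ham(\Q_1)$ and $\Ham(\Q_2)$ are equivalent if and only if there is a weighted Morita equivalence from $\Q_1$ to $\Q_2$.
\end{theorem}

\section{What an equivalence preserves}\label{sec:invariants}
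Fix an equivalence $F\colon\Ham(\Q_1)\to\Ham(\Q_2)$. It preserves monomorphisms, limits and colimits. In particular it preserves the empty space, which is initial, and $F\Q_1=\Q_2$. Every morphism into $FM$ is of the form $Fk$, up to an isomorphism of its domain. Anything proved for $F$ also applies to a quasi-inverse.

\subsection{Invariant functions}
We shall use the theorem that a continuous action of a Lie group on a manifold, by smooth diffeomorphisms, is smooth; see \cite{BM}, \cite[Section 5.2]{MZ} and \cite{CM}. It plays a similar role in Filipkiewicz's work on diffeomorphism groups \cite{Fil}. Let $i_t\colon M\to M\times\R$ be the inclusion at $t\in\R$.

\begin{lemma}\label{lem:line}
The map
\[ \sigma\colon FM\times\R\to F(M\times\R),\qquad(x,t)\mapsto F(i_t)(x) \]
is an isomorphism in $\Ham(\Q_2)$.
\end{lemma}
\begin{proof}
We may assume that $M$ is non-empty. Write $W=F(M\times\R)$ and $\sigma_t=F(i_t)$, and let $\rho\colon W\to FM$ be the image of the projection. For a smooth map $\phi\colon\R\to\R$, put $\phi_W=F(\id\times\phi)$. Then
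\[ \rho\circ\sigma_t=\id,\qquad\phi_W\circ\sigma_t=\sigma_{\phi(t)}. \]
Each $\sigma_t$ is thus a closed embedding. By Lemma \ref{lem:basic}(a), its image is a union of leaves.

Suppose the images of $\sigma_t$ and $\sigma_u$ meet. Then they share a leaf $j\colon\O\to W$, and $\sigma_t\rho j=j=\sigma_u\rho j$. Writing $\rho j=Fk$, we obtain $i_tk=i_uk$ for a morphism $k$ with non-empty domain. Hence $t=u$, and $\sigma$ is injective.

Now let $j\colon\O\to W$ be any leaf. Write $j=Fk$, where $k\colon Z\to M\times\R$ is a monomorphism. By Lemma \ref{lem:basic}(b), the second component of $k$ is constant on each leaf of $Z$. So the restriction of $k$ to a leaf factors through some $i_t$. Applying $F$, we see that $\O$ meets the image of $\sigma_t$, and is therefore contained in it. Hence $\sigma$ is surjective.

Write $\sigma^{-1}=(\rho,\chi)$. Every closed set $A\subset\R$ is the zero set of a smooth function $\phi$, and then $\chi^{-1}(A)=\phi_W^{-1}(\sigma_0(FM))$ is closed. Thus $\sigma^{-1}$ is a continuous bijection. By invariance of domain, $\dim W\le\dim FM+1$. Also $\dim W>\dim FM$, since otherwise the images of the $\sigma_t$ would be uncountably many disjoint open sets. Using invariance of domain again, $\sigma$ is a homeomorphism.

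The maps $\phi_W$, where $\phi$ runs over the translations, now define a continuous action of $\R$ on $W$ by diffeomorphisms. This action is smooth by the theorem quoted above, so $\sigma$ is smooth. The action is free and preserves $\rho$, so $\sigma$ is an immersion, and hence a diffeomorphism. It relates the bivector fields because each $\sigma_t$ does.
\end{proof}

We use $\sigma$ as an identification. Then $F(k\times\phi)=Fk\times\phi$ for morphisms $k$ and smooth maps $\phi\colon\R\to\R$. By \eqref{eq:functions}, $F$ gives bijections
\[ C^\infty(M)^{G_1}\to C^\infty(FM)^{G_2},\qquad f\mapsto f', \]
with $(f\circ k)'=f'\circ Fk$ and $(\phi\circ f)'=\phi\circ f'$. The coordinate $t$ on $M\times\R$ goes to the coordinate $t$ on $FM\times\R$.

Let $I$ be an open interval, and fix a diffeomorphism $\phi\colon\R\to I$. A morphism $k$ takes values in $f^{-1}(I)$ if and only if $f\circ k$ is the composition of $\phi$ with an invariant function. Since $F$ preserves this condition,
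\begin{equation}\label{eq:intervals}
F\big(f^{-1}(I)\big)=(f')^{-1}(I)\quad\text{as subobjects of }FM.
\end{equation}

\subsection{Open subspaces}
For non-proper actions there may be too few invariant functions to detect the invariant open sets, so a further argument is required.

\begin{proposition}\label{prop:open}
The functor $F$ takes open embeddings to open embeddings.
\end{proposition}
\begin{proof}
Let $i\colon U\to M$ be the inclusion of an invariant open subset. Consider the open subspace
\[ W=(U\times\R)\cup\big(M\times(0,\infty)\big)\subset M\times\R, \]
with the inclusions $a\colon U\times\R\to W$ and $b\colon W\to M\times\R$. Then $Fb\circ Fa=Fi\times\id$. Put $u=t\circ Fb$, so that $u\circ Fa=t$. Since $Fb$ is a monomorphism, $u$ is constant on leaves, by Lemma \ref{lem:basic}(b). Hence the hypersurface
\[ H=\{w\in FW\mid u(w)=0,\ \d u|_w\neq0\} \]
is a Hamiltonian space. The restriction of $Fa$ to $t=0$ is a monomorphism $c\colon FU\to H$.

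Every morphism into $W$ on which $t$ vanishes factors through $a\circ i_0$. Therefore every morphism into $FW$ on which $u$ vanishes factors through $F(a\circ i_0)$. Applying this to the inclusion of $H$, we find a right inverse for $c$. So $c$ is an isomorphism. Together with $u\circ Fa=t$, this shows that $Fa$ is a local diffeomorphism at $(x,0)$, for every $x\in FU$. It is then also a local diffeomorphism at $(x,t)$ for small $t>0$.

On the other hand, $b$ restricts to an isomorphism over $t>0$. By \eqref{eq:intervals}, the same is true of $Fb$. Consequently $Fi\times\id$ is a local diffeomorphism at $(x,t)$, and $Fi$ is a local diffeomorphism at $x$.

It follows that $FU\times_{FM}FU$ is a Hamiltonian space, and that its two projections are morphisms. They are equal, since $Fi$ is a monomorphism. Hence $Fi$ is injective.
\end{proof}

Thus $F$ induces an order isomorphism $U\mapsto FU$ between the invariant open subsets of $M$ and those of $FM$. Being an order isomorphism, it preserves unions. It commutes with pre-images, since these are pullbacks in the category.

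\begin{corollary}\label{cor:dim}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The difference $\dim FM-\dim M$ is the same for all non-empty $M$.
\item If $S$ is quasi-symplectic, so is $FS$.
\item Suppose $M$ is principal, and $FM$ is a union of principal open subspaces. Then $FM$ is principal, and $U\mapsto FU$ is induced by a diffeomorphism $h_M\colon M/G_1\to FM/G_2$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Two spaces of equal dimension are open subspaces of their disjoint union, so their images have equal dimension. By Lemma \ref{lem:line}, the difference is also unchanged if $M$ is replaced with $M\times\R$.

(b) The inclusion of a leaf $\O\subset FS$ corresponds to a morphism $Z\to S$. This is a submersion, so $\dim Z\ge\dim S$. By (a), $\dim\O\ge\dim FS$.

(c) Both orbit spaces are locally Euclidean. Their maximal proper open subsets are therefore the complements of points, and the order isomorphism is induced by a homeomorphism $h_M$. So $FM/G_2$ is Hausdorff, and $FM$ is principal. By \eqref{eq:intervals} we have $f'\circ h_M=f$. Since $f\mapsto f'$ is a bijection on smooth functions, $h_M$ is a diffeomorphism.
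\end{proof}

\subsection{Principal spaces}
\begin{proposition}\label{prop:principal}
If $M$ is principal, so is $FM$.
\end{proposition}
\begin{proof}
We first treat a principal quasi-symplectic space $S$. By Corollary \ref{cor:dim}(b), $FS$ is quasi-symplectic.

\smallskip\noindent\emph{Step 1: The action on $FS$ is locally free.}
Let $j\colon S\to W$ correspond to $\gamma\colon FS\to FS\times\Q_2$. By \eqref{eq:equalizer}, $j$ is the equalizer of a pair of morphisms. For $s\in S$, the image of $j$ contains an invariant open neighborhood $\O_0$ of $j(s)$ in its leaf, by Lemma \ref{lem:basic}(a). The inclusion $\O_0\to W$ equalizes the pair, so it factors through $S$. Thus $G_1$ acts freely on $\O_0$. It follows that $j(S)$ is contained in the invariant open set $V\subset W$ on which the action is locally free.

Let $X_2$ be the space from Proposition \ref{prop:X} for the second Manin pair. The pre-image of $FV\subset FS\times\Q_2$ in $FS\times X_2\times\Q_2$ is principal, and maps onto $FV$. Write this map as $Fk$, where $k\colon T\to V$. Then $FT$ is principal, while the action on $T$ is locally free. By Lemma \ref{lem:basic}(c), $\Phi(T)$ is open in $\Q_1$. Since $Fk$ is surjective, $k$ does not factor through a proper invariant open subset of $V$. Applied to the pre-image of $\Phi(T)$ in $V$, this gives
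\[ \Phi(T)\supseteq\Phi(V)\supseteq\Phi(S). \]

Given $s\in S$, choose a point of $T$ with the same image in $\Q_1$. Apply Proposition \ref{prop:local} to the leaf through this point, and to $S\times\C^n$ with $n$ large. We obtain an invariant open neighborhood $Z_s$ of $(s,0)$ in $S\times\C^n$, with a morphism $Z_s\to T$. So $FZ_s$ maps to $FT$, and is principal. In particular, its moment map is a submersion.

The projections $Z_s\to S$ are jointly surjective. Hence the morphisms $FZ_s\to FS$ do not all factor through a proper invariant open subset. Their images are open, since $FS$ is quasi-symplectic, and so they cover $FS$. Therefore the moment map of $FS$ is a submersion. By Lemma \ref{lem:basic}(c), the action on $FS$ is locally free.

\smallskip\noindent\emph{Step 2: The space $FS$ is principal.}
Given $x\in FS$, choose a small submanifold $\Sigma$ through $x$, complementary to the orbit. The action map $G_2\times\Sigma\to FS$ is a local diffeomorphism, so it is a morphism for the pulled back structure. Write it as $Fe$, where $e\colon Z\to S$. The space $Z$ is principal, the map $e$ is a submersion, and $\dim Z=\dim S$ by Corollary \ref{cor:dim}(a). So $e$ induces a local diffeomorphism of orbit spaces, and $Z$ is covered by invariant open sets on which $e$ is an open embedding. By Proposition \ref{prop:open}, the same holds for $Fe$. Thus $x$ has a principal open neighborhood, and Corollary \ref{cor:dim}(c) applies.

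\smallskip\noindent\emph{Step 3: The general case.}
Let $M$ be principal, and let $S$ be the leaf through $m\in M$. By Proposition \ref{prop:local}, an invariant open neighborhood $U$ of $m$ has a morphism to $S$. Then $FU$ maps to $FS$, and is principal by Step 2. The sets $FU$ cover $FM$, so Corollary \ref{cor:dim}(c) applies again.
\end{proof}

\section{Reconstruction of the Morita equivalence}\label{sec:reconstruction}
\subsection{The bimodule}
For principal $M$, we use $h_M$ to identify $M/G_1$ and $FM/G_2$ with one manifold $Y$. These identifications are natural in $M$, because $U\mapsto FU$ commutes with pre-images. Put
\[ \wh M=M\times_YFM. \]
This is a principal $G_2$-bundle over $M$, and a principal $G_1$-bundle over $FM$. A morphism $k$ of principal spaces lifts to $\wh k=(k,Fk)$, which is a morphism for both principal bundle structures.

Let $P$ be the colimit of the sets $\wh M$. That is, take their disjoint union over a set of representatives of the principal spaces, and identify $z$ with $\wh k(z)$ for all $k$. The set $P$ comes with a $G_1\times G_2$-action, with maps $\Psi_i\colon P\to\Q_i$, and with equivariant maps $\theta_M\colon\wh M\to P$. The construction is symmetric in the two targets.

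\begin{lemma}\label{lem:P}
There is a unique manifold structure on $P$ for which all $\theta_M$ are submersions. The action is smooth, $\Psi_1$ is a principal $G_2$-bundle, and $\Psi_2$ is a principal $G_1$-bundle.
\end{lemma}
\begin{proof}
Consider the diagram \eqref{eq:zigzag} for the first target. Let $P_0\to\Q_1$ be the restriction of the $G_2$-bundle $\wh B\to B$ to $\{x_0\}\times\Q_1$. For principal $M$, the lifts of the three arrows identify the fibers over the four points \eqref{eq:points}. This defines a smooth morphism of principal $G_2$-bundles
\[ \vartheta_M\colon\wh M\to P_0 \]
covering $\Phi\colon M\to\Q_1$. It is a submersion, since $\Phi$ is. By construction $\theta_B\circ\vartheta_M=\theta_M$, and by naturality of the diagram $\vartheta_N\circ\wh k=\vartheta_M$ for $k\colon M\to N$.

The maps $\vartheta_M$ therefore descend to a map $P\to P_0$ with left inverse $\theta_B$. It is surjective because $\vartheta_B$ is. Transport the manifold structure of $P_0$ to $P$. Then the $\theta_M$ are submersions, and $\Psi_1$ is a principal $G_2$-bundle. Since $\theta_B$ is a surjective submersion, the manifold structure is unique and the action is smooth. By symmetry and uniqueness, $\Psi_2$ is a principal $G_1$-bundle for the same structure.
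\end{proof}

It follows that $\wh M=P\times_{\Q_1}M=P\times_{\Q_2}FM$. Thus
\begin{equation}\label{eq:underlying}
FM=P\diamond M
\end{equation}
as $G_2$-manifolds over $\Q_2$, naturally in the principal space $M$. It remains to compare the geometric structures.

\subsection{The weight and the 2-form}
Call $S$ \emph{admissible} if it is principal and quasi-symplectic, with $\dim S/G_1\ge2$. If $\O$ is a leaf of a principal space, then $\O\times\C$ is admissible. So every principal space is covered by morphisms from admissible ones.

\begin{proposition}\label{prop:form}
There are a unique function $\lambda$ and a unique 2-form $\omega$ on $P$ such that
\begin{equation}\label{eq:comparison}
\omega_{FS}=\lambda\,\omega_S+\omega\quad\text{on }\wh S
\end{equation}
for all admissible $S$, where pullbacks are understood. They make $P$ into a weighted Morita equivalence.
\end{proposition}
\begin{proof}
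Let $S$ be admissible, with orbit space $Y$. The rule $\d f\mapsto\vz_f$ identifies the pullback of $T^*Y$ with $\ker T\Phi\subset TS$, since it is injective and the ranks agree. We write it as $\mu\mapsto\vz_\mu$, and write $\mu\mapsto\vz'_\mu$ for the corresponding map on $FS$. The bundle $\ker T\theta_S$ is invariant, and projects isomorphically to both kernels. So it consists of the vectors
\[ (\vz_\mu,\ \vz'_{A\mu}),\qquad\mu\in T^*Y, \]
for a bundle automorphism $A$ of $T^*Y$.

Let $f\in C^\infty(Y)$ have compact support. The flow $\phi_t$ of $\vz_f$ consists of automorphisms of $S$. By naturality of \eqref{eq:underlying}, $F\phi_t$ is the flow of $\vz'_{A\,\d f}$. It consists of automorphisms of $FS$, so it preserves $\omega_{FS}$. Since $\vz'_{A\,\d f}$ is tangent to the fibers of the moment map, its contraction with $\d\omega_{FS}$ is zero. Cartan's formula now gives
\[ \d(A\,\d f)=0. \]
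Applying this to $f^2$ as well, we find $\d f\wedge A\,\d f=0$. Every covector is thus an eigenvector, and $A$ is multiplication by a nowhere vanishing function $\lambda_S$. Then $\d\lambda_S\wedge\d f=0$ for all such $f$. Since $\dim Y\ge2$, the function $\lambda_S$ is locally constant.

The contraction of $\Omega_S=\omega_{FS}-\lambda_S\omega_S$ with $(\vz_\mu,\vz'_{\lambda_S\mu})$ is $\lambda_S\mu-\lambda_S\mu=0$. By \eqref{eq:qs}, $\d\Omega_S=\lambda_S\eta_1-\eta_2$ is horizontal for $\theta_S$ as well. Hence, near any $z\in\wh S$, Equation \eqref{eq:comparison} holds for a constant $\lambda$ and a 2-form $\omega$ defined near $\theta_S(z)$. These germs are unique: contraction with $\ker T\theta_S$ determines $\lambda$, and then $\omega$ is determined since $\theta_S$ is a submersion.

We must show that the germs depend only on the point of $P$. Let $z'\in\wh{S'}$ satisfy $\theta_{S'}(z')=\theta_S(z)$, with germs $\lambda',\omega'$. We may assume that $\dim S'\ge\dim S$. After shrinking $S'$, Proposition \ref{prop:local} gives a morphism $k\colon S'\to S$ taking the base point of $z'$ to that of $z$. Since $\wh S=P\times_{\Q_1}S$, we have $\wh k(z')=z$.

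Let $\tau'$ be defined by $\lambda',\omega'$ as in Section \ref{sec:morita}. Equation \eqref{eq:comparison} near $z'$ says that $\tau'(p_1^!L_{S'})=p_2^!L_{FS'}$. The submersion $\wh k$ is forward Dirac for both pulled back structures, and commutes with the maps to $P$. Taking forward images, we obtain $\tau'(p_1^!L_S)=p_2^!L_{FS}$ near $z$. That is, $\lambda',\omega'$ satisfy \eqref{eq:comparison} near $z$. By uniqueness they agree with $\lambda,\omega$.

The images of the $\theta_S$ cover $P$, so the germs define $\lambda$ and $\omega$ globally. The function $\lambda$ is invariant since $\lambda_S$ is a function on $Y$. Finally, the equations \eqref{eq:morita} may be checked after pulling back under the equivariant submersions $\theta_S$. There they follow from \eqref{eq:qs} for $S$ and $FS$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
(a) Let $P$ be the weighted Morita equivalence just constructed, and write $\Theta=P\diamond-$. By \eqref{eq:forms} and \eqref{eq:comparison}, the identification \eqref{eq:underlying} is an isomorphism of Hamiltonian spaces when $M$ is admissible.

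For any principal $M$, the morphisms $k\colon S\to M$ from admissible spaces are jointly surjective. Hence so are the maps $\Theta k=Fk$. They are morphisms for both structures on $\Theta M=FM$, and so the two structures agree. We have thus found a natural isomorphism $u\colon\Theta\to F$ on the full subcategory of principal spaces.

Both functors are equivalences, so they preserve the colimits and limits of Proposition \ref{prop:dense}. By part (a) of that proposition, for each cofree $C$ there is a unique isomorphism $u_C\colon\Theta C\to FC$ such that
\[ u_C\circ\Theta k=Fk\circ u_M \]
for all $k\colon M\to C$ with $M$ principal. By uniqueness, it is natural for all morphisms between cofree spaces. In the same way, part (b) of the proposition turns the $u_C$ into isomorphisms $\Theta M\to FM$ for all $M$, natural in $M$.

(b) Apply our construction to $F=P\diamond-$. For principal $M$, the map $h_M$ is the obvious identification of orbit spaces, and $\wh M=P\times_{\Q_1}M$. The projections to $P$ induce a map from the colimit to $P$. It is a morphism of principal $G_2$-bundles over $\Q_1$, hence an isomorphism. So the construction returns $P$. By \eqref{eq:forms} and the uniqueness in Proposition \ref{prop:form}, it also returns $\lambda$ and $\omega$.

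Now let $u$ be a natural isomorphism from $P\diamond-$ to $P'\diamond-$. For principal $M$, the map $u_M$ takes $P\diamond U$ to $P'\diamond U$ for every invariant open $U\subset M$. It therefore induces the identity on $M/G_1$, and gives a natural isomorphism
\[ P\times_{\Q_1}M\to P'\times_{\Q_1}M. \]
Passing to colimits, we obtain an isomorphism $P\to P'$ of weighted Morita equivalences. It is the only one that induces $u$ on principal spaces, since the maps $\theta_M$ are jointly surjective. By Proposition \ref{prop:dense}, a natural isomorphism between equivalences is determined by its values on principal spaces. Hence $P\to P'$ induces $u$ on all spaces.\qed

\section{Examples}\label{sec:examples}
\subsection{Recovering the group}
\begin{corollary}
Suppose $\Ham(\Q_1)$ and $\Ham(\Q_2)$ are equivalent. Then there is a homeomorphism $\Q_1/G_1\cong\Q_2/G_2$ under which corresponding orbits have isomorphic stabilizer groups. If each $G_i$ is connected and has a fixed point in $\Q_i$, then $G_1\cong G_2$.
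\end{corollary}
\begin{proof}
Both orbit spaces equal $P/(G_1\times G_2)$. The stabilizer of $z\in P$ projects isomorphically to the stabilizers of $\Psi_1(z)$ and $\Psi_2(z)$. In the presence of fixed points, each $G_i$ is thus isomorphic to a closed subgroup of the other. They have the same dimension, and connectedness gives the result.
\end{proof}

This applies to the targets $D/G$, $G$ and $\g^*$. Among the theories with these targets and with connected groups, the abstract category of Hamiltonian spaces therefore determines $G$.

\subsection{Self-equivalences}
Let $\on{Aut}\Ham(\Q)$ be the group of self-equivalences up to natural isomorphism. Let $\on{Pic}(\Q)$ be the Picard group of Morita self-equivalences of weight $1$, up to isomorphism.

\begin{corollary}\label{cor:aut}
If $\Q/G$ is connected, the weight defines an exact sequence of groups
\[ 1\to\on{Pic}(\Q)\to\on{Aut}\Ham(\Q)\to\R^\times. \]
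\end{corollary}
\begin{proof}
In view of Theorem \ref{th:main}, we only need that weights multiply under composition. The formula for $\tau$ shows that $P\diamond-$ divides the Poisson bracket $\{f,g\}=\vz_f(g)$ of invariant functions by $\lambda$. This bracket is non-zero on $B\times\C$.
\end{proof}

\begin{example}[Poisson manifolds]
For $G=\{e\}$ and $\Q=\pt$, the bimodule $P$ is a point. So every self-equivalence of the category of Poisson manifolds and Poisson maps is isomorphic to the rescaling $(M,\pi)\mapsto(M,\pi/\lambda)$, for a unique $\lambda\in\R^\times$.
\end{example}

\begin{example}[Classical moment maps]\label{ex:classical}
For $\Q=\g^*$, the rescaling $(M,\pi,\Phi)\mapsto(M,\pi/\lambda,\lambda\Phi)$ has weight $\lambda$. Suppose $G$ is compact, simple and 1-connected. Bursztyn and Fernandes \cite{BF} proved that $\on{Pic}(\g^*)$ is the outer automorphism group of $\g$. Hence
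\[ \on{Aut}\Ham(\g^*)\cong\R^\times\times\on{Out}(\g). \]
Every self-equivalence of the category of Hamiltonian Poisson $G$-manifolds is thus a rescaling, followed by a twist by an automorphism of $G$.
\end{example}

\subsection{Sharpness}\label{subsec:sharp}
\begin{example}[The weight is needed]
This is the phenomenon observed in \cite{BW2}. Let $G_1=G_2=S^1$, and let $\Q_i=(0,a_i)\subset\g_i^*=\R$. The categories are isomorphic, by rescaling. In any weighted Morita equivalence, the two circle actions on $P$ are free, commute, and have the same orbits. They therefore agree up to sign. The second equation in \eqref{eq:morita} gives $\d\Psi_2=\pm\lambda\,\d\Psi_1$, so that $a_2=|\lambda|a_1$. For $a_1\ne a_2$, there is no Morita equivalence of weight $1$.
\end{example}

\begin{example}[Quasi-symplectic spaces do not suffice]
Theorem \ref{th:main}(a) fails for the full subcategory of quasi-symplectic spaces. Take $G=S^1$ and $\Q=\R$, so that these are the symplectic Hamiltonian $S^1$-manifolds. Their morphisms are submersions intertwining the moment maps. A circle action on a connected manifold that is trivial on a non-empty open set is trivial. Hence, under a morphism, a component has trivial action if and only if the component it maps to has trivial action.

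Doubling the symplectic form on all components with trivial action is therefore an automorphism of this subcategory. It fixes $T^*S^1\times S^2$, whose reduced spaces are spheres, and it doubles the area of $S^2$ with the trivial action. A functor $P\diamond-$ multiplies both areas by the same factor $|\lambda|$.
\end{example}

\appendix
\section{Proofs of Propositions \ref{prop:local} and \ref{prop:X}}\label{app}
We use the following results of Weinstein \cite{W83,W88}. Locally, a Poisson manifold is the product of a symplectic vector space with a Poisson manifold whose bivector field vanishes at the base point. Locally, it is also the image of a symplectic manifold under a Poisson submersion. A map $M\to S$ is Poisson if and only if its graph is coisotropic in $M\times\ol S$. If the characteristic distribution of a coisotropic submanifold has constant rank, its local leaf space is Poisson.

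\subsection{Poisson charts}
Suppose the $\g$-orbit through $q\in\Q$ has even dimension. Choose a splitting with $\eta=0$ near $q$. The intersection $E_\Q\cap T_q\Q$ is the kernel of a skew form on the tangent space to the orbit. Changing the splitting by a 2-form with constant coefficients, we can make this form nondegenerate. Then $E_\Q$ is the graph of a Poisson structure on a neighborhood $U$ of $q$.

Let $L$ be a Dirac structure over $\Phi^{-1}(U)$ satisfying \eqref{eq:L}. If $v\in L\cap TM$, pairing with $\varrho(\g)$ shows that $\Phi_*v\in E_\Q\cap TU=0$, so $v=0$. Thus $L$ is the graph of a Poisson structure $\pi$, and $\Phi$ is a Poisson map. Conversely, every Poisson map to $U$ defines such an $L$. The $\g$-orbits are spanned by the vectors $\pi^\sharp\Phi^*\nu$, and the quasi-symplectic foliation is the symplectic foliation. A Poisson map over $U$ is $\g$-equivariant and forward Dirac.

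\subsection{Extension along the group}\label{subsec:extension}
Let $O\subset G$ be a connected open neighborhood of $e$, and let $\Sigma$ be a manifold. Suppose $O\times\Sigma$ carries a Dirac morphism $R$ as in Proposition \ref{prop:X}, whose $\g$-action is the one generated by left translations. The generators of this action restrict to sections of $R$. By involutivity, $R$ is invariant under their local flows. Hence the $G$-invariant relation on $G\times\Sigma$ that agrees with $R$ along $\{e\}\times\Sigma$ agrees with it on $O\times\Sigma$. By invariance, it is a Dirac morphism everywhere.

Similarly, let $G\times\Sigma$ and $S$ be Hamiltonian spaces, and let $r\colon O\times\Sigma\to S$ be a $\g$-equivariant forward Dirac map over $\Q$. Then $(g,y)\mapsto g\cdot r(e,y)$ extends $r$, and is a morphism.

\subsection{Proof of Proposition \ref{prop:X}}
Let $D$ be a Lie group with Lie algebra $\dd$. Left and right translations make it a target for the Manin pair $(\dd\oplus\ol\dd,\dd_\Delta)$, and the $\dd_\Delta$-orbit of $e$ is a point. Take a Poisson chart at $e$, and a Poisson submersion from a non-empty symplectic manifold $X_0$ to this chart. It defines a Dirac morphism $(\T X_0,TX_0)\da(\dd\oplus\ol\dd,\dd_\Delta)$. The resulting $\dd$-action is locally free, being given by the vectors $\pi^\sharp\Phi^*\nu$. An open subset of $X_0$ is thus $\g$-equivariantly diffeomorphic to some $O\times\Sigma$. Take $X=G\times\Sigma$, with the structure from Section \ref{subsec:extension}.\qed

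\subsection{Proof of Proposition \ref{prop:local}}
We may assume that the orbit of $q=\Phi(m)$ has even dimension. Otherwise, take products with the following target. The Manin pair is the abelian Lie algebra $\R^{1,1}$ with an isotropic line, which acts on $\R$ by translations, while the other isotropic line acts trivially. The manifold $\R$ is a principal quasi-symplectic space for this target, with the identity as moment map. An equivariant morphism between the products has the form $k\times\id$, and $k$ is the required morphism.

We work in a Poisson chart at $q$. Let $n=\dim\Q=\dim\g$, and let $\ell$ be the dimension of the leaf through $m$. Near $(m,s)$, both moment maps are submersions, and
\[ C=M\times_\Q S\subset M\times\ol S \]
is coisotropic. Its characteristic distribution is spanned by the diagonal $\g$-action, and has rank $n$. Let $\Gamma$ be the local leaf space of this distribution. The tangent space $W$ to the symplectic leaf of $\Gamma$ at the base point is the symplectic reduction, by this distribution, of the tangent space to the leaf of $M\times\ol S$. So $\dim W=\ell+\dim S-2n$.

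The subspace $V=0\oplus\ker T_s\Phi\subset TC$ is tangent to the leaf of $M\times\ol S$. It meets the characteristic distribution trivially, since $\g_m=0$. Hence it embeds into $W$, and
\[ 2\dim V=2(\dim S-n)\le\dim W. \]
This inequality implies that $V$ has a coisotropic complement in $W$. Indeed, write $V=V_0\oplus V_1$, where $V_0$ is the radical and $V_1$ is symplectic. There is then room for a symplectic decomposition
\[ W=(V_0\oplus V_0^*)\oplus(V_1\oplus\ol{V}_1)\oplus W'. \]
The sum of $V_0^*$, the diagonal of $V_1\oplus\ol V_1$, and $W'$ is such a complement.

Using the splitting theorem, take the product of this complement with the transverse factor. We obtain a coisotropic submanifold of $\Gamma$ that is complementary to $V$ at the base point. Its pre-image $\Lambda\subset C$ is coisotropic in $M\times\ol S$, and $T_{(m,s)}\Lambda$ is complementary to $V$ in $T_{(m,s)}C$. Since $V$ is the kernel of the tangent map of the submersion $C\to M$, the submanifold $\Lambda$ is locally the graph of a map $r\colon M\to S$ with $r(m)=s$. This is a Poisson map over $\Q$.

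Since $M$ is principal, $m$ has an invariant neighborhood $G\times\Sigma$ such that $r$ is defined on some $O\times\Sigma$. By Section \ref{subsec:extension}, $r$ extends to a morphism $G\times\Sigma\to S$.\qed

\end{document}
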